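\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\mc}{\mathcal}

\title{A Local Proof of the Vertex Bound for Cubical Pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of Klee's theorem that a cubical pseudomanifold of dimension $d \geq 2$ has at least $2^{d+1}$ vertices. The required vertices are found, by a single double count, in any one facet and its $2d$ neighbors.
\end{abstract}


\section{Introduction} \label{intro}

How few vertices can a pseudomanifold have? For simplicial complexes the answer is immediate. In dimension $d$, a facet has $d+1$ vertices and any neighboring facet supplies one more, so the boundary of the $(d+1)$-simplex is as small as possible. In a cubical complex, a facet and one neighbor account for only $2^d+2^{d-1}$ vertices, whereas the boundary of the $(d+1)$-cube has $2^{d+1}$. Further neighbors must be used, and these may overlap one another.

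Blind and Blind \cite{BB90} settled the question for cubical polytopes. In proving a conjecture of Kupitz, they showed that a polytope with no triangular $2$-face has two disjoint facets. It follows that a cubical $(d+1)$-polytope has at least $2^{d+1}$ vertices when $d \geq 2$. In terms of the cubical $h$-vector of Adin \cite{A96}, this is the inequality $h_0^{(c)} \leq h_1^{(c)}$. The next inequality, $h_1^{(c)} \leq h_2^{(c)}$, was conjectured in an equivalent form by Jockusch \cite{J93} and has recently been proved for polytopes by Folkerts \cite{F26}.

Klee \cite[Theorem 3.2]{K11} extended the vertex bound to all cubical pseudomanifolds of dimension $d \geq 2$. His proof, the simplest earlier one that we know, has three steps. Counting antipodal pairs of vertices in all faces gives $\sum_i 2^if_i \leq f_0^2$. The Kruskal--Katona theorem, applied to the link of every vertex, gives $\sum_i 2^if_i \geq (2^{d+1}-1)f_0$. These two estimates fall one vertex short, and the value $f_0=2^{d+1}-1$ is then excluded by analyzing the case of equality and using a divisibility argument.

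Our goal is to prove Klee's theorem by controlling the overlaps directly. A facet $F$ has $2d$ neighbors, and each of them has $2^{d-1}$ vertices outside $F$. We show that a vertex outside $F$ lies in at most $d$ of the neighbors (Lemma \ref{overlap}). Hence there are at least $2d \cdot 2^{d-1}/d = 2^d$ vertices outside $F$, which is exactly the number needed (Theorem \ref{main}). No links, Kruskal--Katona theorem, or divisibility argument are involved.

Section \ref{notation} contains the definitions and two standard facts about the cube. Section \ref{lowerbounds} contains the proof, followed by the resulting bounds on the other face numbers.


\section{Definitions and Preliminary Results} \label{notation}

A \textit{face} of the cube $\{0,1\}^k$ is the empty set or a subset obtained by fixing some of the coordinates. A \textit{cubical complex} on a finite vertex set $V$ is a family $\mc{K}$ of subsets of $V$, called \textit{faces}, such that:
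\begin{enumerate}
\item the empty set and all one-element subsets of $V$ are faces;
\item each nonempty face $F$ can be identified with a cube $\{0,1\}^k$ so that the faces of $\mc{K}$ contained in $F$ are exactly the faces of that cube (we then write $\dim F = k$);
\item the intersection of two faces is a face.
\end{enumerate}
This is the definition of \cite{K11}, written in coordinates. We denote the number of $i$-dimensional faces by $f_i(\mc{K})$. The maximal faces are the \textit{facets}. If all of them have dimension $d$, the faces of dimension $d-1$ are the \textit{ridges}, and $\mc{K}$ is a $d$-dimensional \textit{pseudomanifold} if every ridge lies in exactly two facets.

We will use the following facts about a cube $Q=\{0,1\}^d$.
\begin{enumerate}
\item[(A)] The $2d$ codimension-one faces of $Q$ form $d$ \textit{opposite} pairs $\{z_i=0\}$, $\{z_i=1\}$. Two of these faces are disjoint if and only if they are opposite.
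\item[(B)] Let $S$ be a codimension-one face of $Q$, and let $x \in Q \setminus S$. Then some vertex $y \in S$ lies in every face of $Q$ that contains $x$ and meets $S$.
\end{enumerate}
Fact (A) is clear. For (B), suppose that $S$ fixes the $i$th coordinate, and obtain $y$ from $x$ by changing that coordinate. A face that contains $x$ and meets $S$ leaves the $i$th coordinate free, and so it contains $y$. Fact (B) is a case of the well-known property that faces of a cube are gated in the sense of \cite{DS87}. The same passage from $x$ to $y$ is used for a different purpose in \cite[Proposition 3.2]{F26}.


\section{Lower Bounds} \label{lowerbounds}

Throughout this section, $\mc{K}$ is a cubical pseudomanifold of dimension $d \geq 2$, and $F$ is any one of its facets. For each of the $2d$ ridges $R \subset F$, let $F_R$ be the other facet containing $R$. Since $F_R \cap F$ is a proper face of $F$ that contains $R$,
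\begin{equation}\label{meet}
F_R \cap F = R.
\end{equation}

\begin{lemma} \label{overlap}
A vertex $x \notin F$ lies in $F_R$ for at most $d$ ridges $R \subset F$.
\end{lemma}
\begin{proof}
Suppose there are at least $d+1 \geq 3$ such ridges. By (A), they include an opposite pair $R, R'$ and a third ridge $S$, which meets both $R$ and $R'$. Let $y \in S$ be the vertex given by (B) for $x$ and $S$ in the cube $F_S$. The face $F_R \cap F_S$ of this cube contains $x$ and meets $S$, so it contains $y$. Thus $y \in F_R \cap F = R$. In the same way $y \in R'$, which is impossible because $R$ and $R'$ are disjoint.
\end{proof}

\begin{theorem}[Klee] \label{main}
Every cubical pseudomanifold $\mc{K}$ of dimension $d \geq 2$ satisfies $f_0(\mc{K}) \geq 2^{d+1}$.
\end{theorem}
\begin{proof}
Count the pairs $(x,R)$ with $x \in F_R \setminus F$. By \eqref{meet}, each of the $2d$ ridges $R \subset F$ is in $2^{d-1}$ pairs. By Lemma \ref{overlap}, each of the $f_0(\mc{K})-2^d$ vertices outside $F$ is in at most $d$ pairs. Therefore
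\[
2d \cdot 2^{d-1} \leq d\left(f_0(\mc{K})-2^d\right),
\]
that is, $f_0(\mc{K}) \geq 2^{d+1}$.
\end{proof}

The boundary of the $(d+1)$-cube attains the bound. The hypothesis $d \geq 2$ was needed only to find the third ridge $S$, and the boundary of a triangle shows that it cannot be dropped. Notice also that the proof never leaves $F$ and its neighbors. It therefore applies unchanged to any cubical complex having one face $F$ of dimension $d \geq 2$ such that each $(d-1)$-dimensional face of $F$ lies in a second $d$-dimensional face.

Klee \cite[Corollary 3.3]{K11} deduces bounds on all face numbers by counting the faces at each vertex. We follow his deduction, using \eqref{meet} in place of the Kruskal--Katona theorem.

\begin{corollary}[Klee]
Every cubical pseudomanifold $\mc{K}$ of dimension $d \geq 2$ satisfies
\[
f_i(\mc{K}) \geq \binom{d+1}{i}2^{d+1-i} \qquad \text{for } 0 \leq i \leq d.
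\]
\end{corollary}
\begin{proof}
By Theorem \ref{main}, we may assume that $i \geq 1$. Let $v$ be a vertex, and take $F$ to be a facet containing $v$. Inside $F$, the vertex $v$ lies in $\binom{d}{i}$ faces of dimension $i$ and in $\binom{d}{i-1}$ faces $G$ of dimension $i-1$. For each such $G$, choose a ridge $R$ with $G \subseteq R \subset F$, and write $F_R = R \times \{0,1\}$ with $R$ identified with $R \times \{0\}$. By \eqref{meet}, the $i$-dimensional face $G \times \{0,1\}$ meets $F$ exactly in $G$. These faces are therefore distinct, and none is contained in $F$. Hence $v$ lies in at least $\binom{d}{i}+\binom{d}{i-1} = \binom{d+1}{i}$ faces of dimension $i$. Summing over $v$ gives
\[
2^if_i(\mc{K}) \geq \binom{d+1}{i}f_0(\mc{K}) \geq \binom{d+1}{i}2^{d+1}. \qedhere
\]
\end{proof}


\end{document}
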